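\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}
\newcommand{\Kl}{\operatorname{Kl}}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title[A short proof of a dispersion estimate]{A short proof of a dispersion estimate\\ of Fouvry and Radziwi\l\l}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider two divisor-bounded sequences of lengths $X^{1/2-\delta}$ and $X^{1/2+\delta}$, the longer one being Siegel--Walfisz. Fouvry and Radziwi\l\l\ proved that, for $0\leq\delta<1/112$, their convolution is well distributed in a fixed residue class, on average over moduli up to $X^{1/2+\delta-\varepsilon}$. They relied on the Bettin--Chandee bound for trilinear forms in Kloosterman fractions. We give a short proof of their full theorem which quotes no bound of this kind. It needs only Weil's bound, the large sieve and elementary estimates. The same argument allows $0\leq\delta\leq 1/54$.
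\end{abstract}

\maketitle

\section{Introduction}

Many problems in number theory come down to knowing how evenly a sequence is spread among residue classes. For the primes up to $X$, the Bombieri--Vinogradov theorem answers this question on average over moduli almost as large as $X^{1/2}$. Attempts to reach larger moduli lead, through combinatorial identities, to convolutions of two sequences $\boldsymbol\alpha=(\alpha_m)$ and $\boldsymbol\beta=(\beta_n)$ supported on $[M,2M]$ and $[N,2N]$, where $MN=X$. The aim is then to prove that
\begin{equation}\label{goal}
\Delta:=\sum_{\substack{Q\leq q\leq 2Q\\ (q,a)=1}}\Bigl|\sum_{mn\equiv a \bmod q}\alpha_m\beta_n-\frac1{\varphi(q)}\sum_{(mn,q)=1}\alpha_m\beta_n\Bigr|\ll \frac{X}{(\log 2X)^{A}}
\end{equation}
for values of $Q$ beyond $X^{1/2}$. The usual tool is Linnik's dispersion method \cite{Li}. One of the sequences has to behave well to small moduli, in the following sense, where $\tau_k$ denotes the $k$-fold divisor function.

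\begin{definition}
The sequence $\boldsymbol\beta$ is \emph{Siegel--Walfisz} if, for some integer $k\geq1$ and every $A>0$, the estimate
$$
\sum_{\substack{x<n\leq 2x,\ (n,s)=1\\ n\equiv u\bmod q}}\beta_n-\frac1{\varphi(q)}\sum_{\substack{x<n\leq 2x\\ (n,qs)=1}}\beta_n\ll_A\tau_k(s)\,x(\log x)^{-A}
$$
holds uniformly for $x\geq2$, $s\geq1$, $q>|u|\geq1$ and $(u,q)=1$.
\end{definition}

We are concerned with the case where $M$ and $N$ are close to each other. Fouvry \cite{Fo} treated it under Hooley's conjecture $R^\star$. Fouvry and Radziwi\l\l\ \cite[Theorem 1.1]{FR} proved \eqref{goal} unconditionally, for sequences as in Theorem \ref{main} below, in the range
\begin{equation}\label{FRrange}
N^{56/23}X^{-17/23+\varepsilon}\leq Q\leq NX^{-\varepsilon},\qquad 1\leq|a|\leq X.
\end{equation}
They transform the dispersion into trilinear forms in Kloosterman fractions. The cancellation then comes from the theorem of Bettin and Chandee \cite{BC}, whose long proof refines that of Duke, Friedlander and Iwaniec \cite{DFI}.

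Later work has kept these two stages and strengthened the second. Wright \cite[Theorem 2.2]{Wr} adapted \cite{BC} to short intervals, and replaced the lower bound in \eqref{FRrange} by $N^{34}X^{-17+\varepsilon}$. Dong, Robles and Zeindler \cite[Theorem 1.5]{DRZ} used spectral theory to treat $X^{1/2}\leq Q\leq NX^{-\varepsilon}$ when $|a|^6N^{35}\leq X^{14-\varepsilon}Q^8$. Pascadi \cite{Pa} proved stronger trilinear bounds by spectral methods, as well as an improvement of \cite{BC} based on Weil's bound.

In this paper the two stages are replaced by one short argument. It gives the following result.

\begin{theorem}\label{main}
Let $k\geq1$ be an integer, let $M,N\geq1$ and put $X=MN$. Let $\boldsymbol\alpha$ and $\boldsymbol\beta$ be real sequences supported on $[M,2M]$ and $[N,2N]$, with $|\alpha_m|\leq\tau_k(m)$ and $|\beta_n|\leq\tau_k(n)$, and assume that $\boldsymbol\beta$ is Siegel--Walfisz. Then for all $\varepsilon>0$ and $A>0$ the bound \eqref{goal} holds uniformly for
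\begin{equation}\label{range}
Q\leq NX^{-\varepsilon},\qquad N^{21}Q^6\leq X^{14-\varepsilon},\qquad 1\leq|a|\leq X.
\end{equation}
\end{theorem}

The range \eqref{range} contains the three ranges quoted above. In particular we recover the theorem of Fouvry and Radziwi\l\l\ in full. The verification is in \S\ref{proofcor}.

\begin{corollary}\label{cor}
For sequences as in Theorem \ref{main}, the bound \eqref{goal} holds uniformly for $N\leq X^{1/2+1/54}$, $Q\leq NX^{-\varepsilon}$ and $1\leq |a|\leq X$. In particular it holds throughout the range \eqref{FRrange}.
\end{corollary}

The outline of the proof is borrowed. The first use of the Cauchy--Schwarz inequality is that of \cite{Fo,FR}. Amplification by primes, followed by a switch to the complementary divisor and another use of Cauchy--Schwarz, is the method of \cite{DFI}. We write the amplifier with residue classes, as Pascadi does following Maynard \cite{Ma}. Keeping the complementary divisor inside the last square is an idea of \cite{BC}. Keeping both numerators there as well is an idea of \cite[\S1.3]{Pa}, and the improved exponent depends on it.

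Our contribution consists of three simplifications.
\begin{itemize}
\item We majorize the sum over $m$ by a Fej\'er kernel in $m/q$. There are then no smooth weights and no truncated Poisson formula, and the constant term of the kernel gives the whole main term at once.
\item We amplify the sums over $n$ and $q$ exactly as the dispersion produces them. They are never converted into trilinear forms, so the extraction of common factors and the separation of variables in \cite[\S4]{FR} are not needed. One estimate covers both the square term and the cross term of the dispersion.
\item We use a reciprocity formula along a line (Lemma \ref{recip}), which puts all the troublesome primes into a periodic factor. This factor never has to be computed. It replaces the reduction to squarefree integers and the case analysis of common divisors in \cite{BC}.
\end{itemize}

\section{Conventions and lemmas}

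\subsection{Conventions}
We write $n\sim N$ for $N\leq n\leq 2N$, and we put $\cL=\log 2X$ and $e(t)=\exp(2\pi it)$. In a fraction, $\overline n$ is the inverse of $n$ modulo the denominator. A star on a sum restricts it to invertible classes or to primitive characters. The notation $b\mid Z^\infty$ means that every prime factor of $b$ divides $Z$.

The letter $\eta$ stands for an arbitrarily small positive number, not always the same. Implied constants may depend on $\eta$, $\varepsilon$, $k$, $A$ and the constants in the Siegel--Walfisz condition. We freely use Chebyshev's lower bound for the number of primes $\ell\sim L$, and the elementary estimates
$$
\tau_k(n)\ll n^\eta,\qquad \sum_{n\leq x}\tau_k(n)^2\ll x(\log 2x)^{k^2},\qquad \sum_{q\leq x}(n,q)\leq x\,\tau_2(n).
$$

The hypotheses of Theorem \ref{main} are in force in \S\S2--4. We may assume that $\varepsilon\leq1$, that $X$ is large, and that the same $k$ serves in the Siegel--Walfisz condition. We may also assume $Q\geq1$, since the modulus $q=1$ contributes nothing to $\Delta$. The second condition in \eqref{range} reads
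\begin{equation}\label{range2}
N^7Q^6\leq M^{14}X^{-\varepsilon},
\end{equation}
and it implies $M\geq X^{1/3}$. Finally we set
$$
B_q(u)=\sum_{n\equiv u\bmod q}\beta_n,\qquad \rho_q=\frac1{\varphi(q)}\sum_{(n,q)=1}\beta_n,
$$
so that $\rho_q\ll X^\eta N/Q$ for $q\sim Q$.

\subsection{Lemmas}
The first lemma collects the only other facts that we quote: the large sieve \cite[Theorem 7.13]{IK}, Weil's bound \cite[Corollary 11.12]{IK}, and the elementary bound for Ramanujan sums \cite[\S3.2]{IK}.

\begin{lemma}\label{quoted}
For $C\geq1$ and any complex numbers $a_n$ we have
$$
\sum_{c\leq C}\frac c{\varphi(c)}\ \sideset{}{^*}\sum_{\chi\bmod c}\Bigl|\sum_{n\sim N}a_n\chi(n)\Bigr|^2\ll (C^2+N)\sum_{n\sim N}|a_n|^2 .
$$
The Kloosterman sums $\Kl(u,v;c)=\sum^*_{t\bmod c}e((u\overline t+vt)/c)$ satisfy
$$
|\Kl(u,v;c)|\leq\tau_2(c)\,(u,v,c)^{1/2}c^{1/2},\qquad |\Kl(u,0;c)|\leq (u,c).
$$
\end{lemma}

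The next two lemmas are standard consequences, and we include their proofs. The first is of Barban--Davenport--Halberstam type (compare \cite[Theorem 0]{BFI}).

\begin{lemma}\label{BDH}
For every $A>0$ we have
$$
\mathcal D_0:=\sum_{q\sim Q}\ \sideset{}{^*}\sum_{u\bmod q}\bigl(B_q(u)-\rho_q\bigr)^2\ll N^2\cL^{-A}.
$$
\end{lemma}

\begin{proof}
The inner sum equals $\varphi(q)^{-1}\sum_{\chi\neq\chi_0}|\sum_n\beta_n\chi(n)|^2$. Writing $q=cs$, where $c$ is the conductor of $\chi$, we get
$$
\mathcal D_0\leq\sum_{s\leq 2Q}\frac1{\varphi(s)}\sum_{1<c\leq 2Q}\frac1{\varphi(c)}\ \sideset{}{^*}\sum_{\chi\bmod c}\Bigl|\sum_{(n,s)=1}\beta_n\chi(n)\Bigr|^2 .
$$
Let $C$ be a fixed power of $\cL$. For $c\leq C$ we split $n$ into classes modulo $c$. Since $N\geq X^\varepsilon$, the Siegel--Walfisz condition bounds the sum over $n$ by $O(c\,\tau_k(s)NC^{-2})$, which also absorbs a possible term $n=N$. For $c>C$ we apply the large sieve on dyadic ranges of $c$. Altogether
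$$
\mathcal D_0\ll\sum_{s\leq 2Q}\frac1{\varphi(s)}\Bigl(\frac{\tau_k(s)^2N^2}{C}+\Bigl(Q+\frac NC\Bigr)N\cL^{k^2}\Bigr)\ll \frac{N^2\cL^{O_k(1)}}{C},
$$
because $Q\leq NX^{-\varepsilon}$. We take for $C$ a large enough power of $\cL$.
\end{proof}

\begin{lemma}\label{weil}
Let $z\geq1$ and $(\kappa,z)=1$. Let $\Phi:\mathbb Z\to\mathbb C$ have period $D$ and satisfy $|\Phi|\leq1$. Then for every interval $I$, of length $|I|$, we have
$$
\sum_{t\in I,\ (t,z)=1}\Phi(t)\,e\Bigl(\frac{\kappa\overline t}z\Bigr)\ll D^{1/2}\Bigl(1+\frac{|I|}z\Bigr)z^{1/2+\eta}.
$$
\end{lemma}

\begin{proof}
By Parseval's identity and Cauchy--Schwarz, the Fourier coefficients of $\Phi$ have $\ell^1$-norm at most $D^{1/2}$. So it is enough to obtain the bound $z^{1/2+\eta}$ when $|I|\leq z$ and $\Phi(t)=e(\theta t)$ with $\theta$ real. In that case the sum equals
$$
\frac1z\sum_{v\bmod z}\Kl(\kappa,-v;z)\sum_{t\in I}e\Bigl(\Bigl(\theta+\frac vz\Bigr)t\Bigr).
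$$
The absolute values of the geometric sums add up to $O(z\log 2z)$, and Weil's bound finishes the proof.
\end{proof}

The last lemma says that, when $(n,q)$ moves along a line, the fraction $\overline n/q$ can be written with a fixed denominator. It extends B\'ezout's reciprocity formula.

\begin{lemma}\label{recip}
Fix integers $\mu,\nu$ and $b,z\geq1$ with $(z,b\nu)=1$. Let $n,q$ be positive integers such that $\mu n+\nu q=bz$. Then $(n,q)=1$ if and only if $(n,z)=(n,q,b)=1$. In that case
$$
\frac{\overline n}q\equiv\frac{\nu\,\overline{bn}}z+\frac{\xi}b+\frac{\mu}{bzq}\pmod 1,
$$
where the class $\xi \bmod b$ depends only on the classes of $n$ and $q$ modulo $b$.
\end{lemma}

\begin{proof}
A prime dividing $n$ and $q$ divides $b$ or $z$. A prime dividing $n$ and $z$ divides $\nu q$, hence $q$. This proves the first claim. Now choose $u,v$ with $un-vq=1$ and put $w=\nu u+\mu v$. Then
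$$
wn=\nu+vbz,\qquad wq=-\mu+ubz .
$$
The second identity gives
$$
\frac uq=\frac w{bz}+\frac\mu{bzq}\equiv\frac{w\overline b}z+\frac{w\overline z}b+\frac\mu{bzq}\pmod 1,
$$
and the first gives $w\equiv\nu\overline n\bmod z$. Since $(n,q,b)=1$, the congruences $wn\equiv\nu$ and $wq\equiv-\mu$ modulo $b$ determine $w\bmod b$. So we can take $\xi=w\overline z$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Setting up the dispersion}
We move the sum over $m$ outside the absolute value in \eqref{goal} and apply Cauchy--Schwarz in $(m,q)$. This gives
\begin{equation}\label{CS1}
\Delta^2\ll MQ\cL^{k^2}\sum_{\substack{q\sim Q\\ (q,a)=1}}\ \sum_{\substack{m\sim M\\ (m,q)=1}}\bigl(B_q(a\overline m)-\rho_q\bigr)^2,
\end{equation}
where $\overline m$ is taken modulo $q$. Let $H=\lceil Q/(12M)\rceil$, and consider the Fej\'er kernel
$$
K(t)=\frac1H\Bigl|\sum_{0\leq h<H}e(ht)\Bigr|^2=\sum_{|h|<H}c_h\,e(ht),\qquad c_h=1-\frac{|h|}H .
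$$
For $m\sim M$, $q\sim Q$ and $0\leq h<H$ we have $0\leq hm/q\leq1/6$, so $K(m/q)\geq H/4$. A class $u\bmod q$ occurs as $a\overline m$ in \eqref{CS1} at most $1+M/Q$ times, and if it occurs then $K(a\overline u/q)\geq H/4$. Since $K\geq0$ and $(1+M/Q)/H\leq 13M/Q$, we obtain
\begin{equation}\label{CS2}
\Delta^2\ll M^2\cL^{k^2}\mathcal D,\qquad \mathcal D:=\sum_{q\sim Q}\ \sideset{}{^*}\sum_{u\bmod q}K\Bigl(\frac{a\overline u}q\Bigr)\bigl(B_q(u)-\rho_q\bigr)^2 .
\end{equation}
Here the condition $(q,a)=1$ has been dropped by positivity.

For $(n,q)=1$ define the real number
$$
G(n,q)=K\Bigl(\frac{a\overline n}q\Bigr)-1=\sum_{0<|h|<H}c_h\,e\Bigl(\frac{ah\overline n}q\Bigr),
$$
and put $G(n,q)=0$ otherwise. For $q\sim Q$ we have $H\leq q$, and therefore
$$
\sum_{v\bmod q}K(av/q)\leq(a,q)\sum_{v\bmod q}K(v/q)=(a,q)\,q .
$$
Together with $0\leq K\leq H$, this yields
\begin{equation}\label{Gbounds}
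|G(n,q)|\leq H,\qquad \sum_{n\sim N}\sum_{q\sim Q}|G(n,q)|\ll N\sum_{q\sim Q}(a,q)\ll NQX^\eta .
\end{equation}
Writing $K=1+G$ in \eqref{CS2}, we find
\begin{equation}\label{split}
\mathcal D=\mathcal D_0+W-2V+U,
\end{equation}
where $\mathcal D_0$ is the sum in Lemma \ref{BDH} and
\begin{gather*}
U=\sum_{q\sim Q}\rho_q^2\sum_{u\bmod q}G(u,q),\qquad V=\sum_{n\sim N}\beta_n\sum_{q\sim Q}\rho_q\,G(n,q),\\
W=\sum_{n\sim N}\beta_n^2\sum_{q\sim Q}G(n,q)+2\sum_{1\leq r\leq N/Q}\ \sum_{n\sim N}\beta_n\sum_{q\sim Q}\beta_{n+rq}\,G(n,q).
\end{gather*}

\subsection{Study of $U$}
The sum over $u$ is a combination of the Ramanujan sums $\Kl(ah,0;q)$. Since $H-1\leq Q/M$, Lemma \ref{quoted} gives
\begin{equation}\label{U}
U\ll X^\eta\frac{N^2}{Q^2}\sum_{0<|h|<H}\ \sum_{q\sim Q}(ah,q)\ll X^\eta\frac{N^2}M\leq N^2X^{\eta-1/3}.
\end{equation}

\subsection{Study of $V$ and $W$}
Both sums are covered by the following estimate, which is proved in \S\ref{studyS}.

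\begin{proposition}\label{prop}
Let $j\in\{0,1\}$, let $r$ be an integer with $1\leq r\leq N/Q$, and let $\gamma:\mathbb Z\to[-1,1]$ be any function. Then
$$
S:=\sum_{n\sim N}\Bigl|\sum_{q\sim Q}\gamma(jn+rq)\,G(n,q)\Bigr|\ll NQX^{\eta-\varepsilon/20}.
$$
\end{proposition}

For $V$ we take $j=0$, $r=1$ and $\gamma(q)$ proportional to $\rho_q$ for $q\sim Q$, recalling that $\rho_q\ll X^\eta N/Q$. The first sum in $W$ is $O(NQX^\eta)$ by \eqref{Gbounds}. For each $r$ in the second sum we take $j=1$ and $\gamma$ proportional to $\boldsymbol\beta$. As $Q\leq NX^{-\varepsilon}$, we get
$$
|V|+|W|\ll N^2X^{\eta-\varepsilon/20}.
$$
With \eqref{split}, \eqref{U} and Lemma \ref{BDH}, this shows that $\mathcal D\ll N^2\cL^{-A}$ for every $A$. Theorem \ref{main} now follows from \eqref{CS2}.

\section{Study of $S$}\label{studyS}

If $H=1$ then $G=0$ and there is nothing to prove. So let $H\geq2$, which implies $2H\leq Q/M$. We put
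\begin{equation}\label{defL}
L=X^{\varepsilon/10}N/M,\qquad\text{so that}\qquad L\geq 2H\quad\text{and}\quad L\geq N/Q\geq X^\varepsilon .
\end{equation}
The letter $\ell$ always denotes a prime in $[L,2L]$.

\subsection{Amplification}
Each $n\sim N$ is coprime to $\gg L/\log L$ primes $\ell$. We sum over these primes and sort the pairs $(\ell,q)$ by the class of $\ell q$ modulo $n$:
$$
\frac{L}{\log L}\,S\ll\sum_{n\sim N}\ \sum_{u\bmod n}\Bigl|\sum_{\substack{\ell\nmid n,\ q\sim Q\\ \ell q\equiv u\bmod n}}\gamma(jn+rq)\,G(n,q)\Bigr| .
$$
By Cauchy--Schwarz in $(n,u)$,
\begin{equation}\label{ampl}
S^2\ll X^\eta\frac{N^2}{L^2}\,T,\qquad T:=\sum\gamma(x_1)\gamma(x_2)\,G(n,q_1)G(n,q_2).
\end{equation}
The sum $T$ runs over primes $\ell_1,\ell_2\nmid n$ and integers $d,n,q_1,q_2,x_1,x_2$ such that
\begin{gather}
n\sim N,\qquad q_1,q_2\sim Q,\qquad (n,q_1q_2)=1,\label{cond}\\
\ell_1q_1-\ell_2q_2=dn,\qquad x_1=jn+rq_1,\qquad x_2=jn+rq_2.\label{system}
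\end{gather}
Note that $|d|\leq4LQ/N$. Since $Q<N$, the values of $n,q_1,\ell_1,\ell_2$ determine $q_2$, and hence all the other variables. From \eqref{system} we also get
\begin{equation}\label{deff}
\ell_1x_1-\ell_2x_2=fn,\qquad\text{where}\quad f=j(\ell_1-\ell_2)+rd .
\end{equation}

If $\ell_2\mid f$ then $\ell_2\mid\ell_1x_1$, which leaves $O(X^\eta)$ choices for $\ell_2$ once $n,q_1,\ell_1$ are given. By \eqref{Gbounds}, these terms contribute $O(HLNQX^\eta)$ in absolute value. The case $\ell_1\mid f$ is symmetric. Hence
\begin{equation}\label{TT}
T=T^*+O(HLNQX^\eta),
\end{equation}
where $T^*$ is the part of $T$ with $(f,\ell_1\ell_2)=1$.

In $T^*$ we have $f\neq0$. We also have $\ell_1\neq\ell_2$, by \eqref{deff} and $\ell_1\nmid fn$. Conversely, when $\ell_1\neq\ell_2$ the conditions $\ell_1,\ell_2\nmid n$ follow from \eqref{cond} and \eqref{system}, so we may forget them.

\subsection{Preparation of the variables}
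Let $\Omega$ be the set of tuples $\omega=(\ell_1,\ell_2,d,h_1,h_2)$ with
$$
\ell_1\neq\ell_2,\qquad |d|\leq 4LQ/N,\qquad (f,\ell_1\ell_2)=1,\qquad 0<|h_1|,|h_2|<H .
$$
By \eqref{defL} we have $|\Omega|\ll H^2L^3Q/N$. For given $\omega\in\Omega$ and $(x_1,x_2)\in\mathbb Z^2$, the system \eqref{system} has the unique rational solution
\begin{equation}\label{solve}
n=\frac{\ell_1x_1-\ell_2x_2}f,\qquad q_1=\frac{x_1-jn}r,\qquad q_2=\frac{x_2-jn}r .
\end{equation}
If these three numbers are integers satisfying \eqref{cond}, we put
$$
F_\omega(x_1,x_2)=e\Bigl(\frac{ah_1\overline n}{q_1}-\frac{ah_2\overline n}{q_2}\Bigr).
$$
Otherwise we put $F_\omega(x_1,x_2)=0$. Expanding the two factors $G$, we have
$$
T^*=\sum_{x_1,x_2}\gamma(x_1)\gamma(x_2)\sum_{\omega\in\Omega}c_{h_1}c_{h_2}F_\omega(x_1,x_2).
$$
Only $O(NQ)$ pairs $(x_1,x_2)$ contribute, since $1\leq x_1\leq4N$ and $x_2-x_1=r(q_2-q_1)$. A last use of Cauchy--Schwarz gives
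\begin{equation}\label{CS3}
|T^*|^2\ll NQ\sum_{\omega,\omega'\in\Omega}|\langle F_\omega,F_{\omega'}\rangle|,
\end{equation}
with the usual inner product of functions on $\mathbb Z^2$.

We attach to $\omega$ the \emph{frequency}
$$
\lambda=\frac{f\,(h_1\ell_1-h_2\ell_2)}{\ell_1\ell_2}\in\mathbb Q .
$$
The quantities attached to $\omega'$ are written $\lambda'$, $f'$, $n'$, and so on. We shall see that few tuples share a frequency, and that tuples with distinct frequencies give almost orthogonal functions.

\subsection{Equal frequencies}
Since $(f,\ell_1\ell_2)=1$, $\ell_1\neq\ell_2$ and $0<|h_i|<L$, the fraction defining $\lambda$ is nonzero and in lowest terms. So $\lambda$ determines $\ell_1,\ell_2$ up to order, and it leaves $O(X^\eta)$ choices for the divisor $f$ of its numerator. These data fix $d$ and $h_1\ell_1-h_2\ell_2$. They therefore fix $h_1\bmod\ell_2$ and $h_2\bmod\ell_1$, and so $h_1$ and $h_2$, because $2H\leq L$.

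Thus each frequency belongs to $O(X^\eta)$ tuples. The inequality $2|\langle F,F'\rangle|\leq\|F\|^2+\|F'\|^2$ now gives
\begin{equation}\label{equal}
\sum_{\substack{\omega,\omega'\in\Omega\\ \lambda=\lambda'}}|\langle F_\omega,F_{\omega'}\rangle|\ll X^\eta\sum_{\omega\in\Omega}\|F_\omega\|^2\ll H^2L^2NQX^\eta .
\end{equation}
In the last step we counted the choices of $h_1,h_2,\ell_1,\ell_2,n,q_1$.

\subsection{Distinct frequencies}
Fix $\omega,\omega'\in\Omega$ with $\lambda\neq\lambda'$. We claim that
\begin{equation}\label{distinct}
\langle F_\omega,F_{\omega'}\rangle\ll LN^{3/2}X^\eta .
\end{equation}
Let $Z$ be the product of the primes that divide $arff'\ell_1\ell_2\ell_1'\ell_2'$ or the numerator of $\lambda-\lambda'$. Both integers are nonzero, so $Z\leq X^{O(1)}$. Put $Y=jN+rQ\leq2N$. On the support of $F_\omega$ we have $x_1,x_2\sim Y$. We fix $x_1\sim Y$, factor it as
$$
x_1=bz,\qquad b\mid Z^\infty,\qquad (z,Z)=1,
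$$
and consider the sum over $x_2$.

By \eqref{solve}, the integers $x_2$ for which $n,q_1,q_2,n',q_1',q_2'$ are all integers, if there are any, form an arithmetic progression whose difference $P$ divides $rff'$. As $(P,z)=1$, we can write this progression as
$$
x_2=y+Pt\quad(t\in\mathbb Z),\qquad\text{with}\quad z\mid y .
$$
The six numbers are then affine functions of $t$ with integer coefficients. The size conditions in \eqref{cond}, for $\omega$ and $\omega'$, say that $t$ lies in a certain interval $I$. Since $x_2\sim Y$, we have $|I|\leq Y\leq bz$.

By \eqref{system}, the points $(n,q_1)$ and $(n,q_2)$ lie on the fixed lines
$$
\mu_i\,n+r\ell_i\,q_i=(\ell_1b)z\quad(i=1,2),\qquad \mu_1=j\ell_1,\quad \mu_2=j\ell_1+rd .
$$
We apply Lemma \ref{recip} to each line, with $\ell_1b$ in place of $b$. For $t\in I$ it gives
\begin{equation}\label{shape}
F_\omega(x_1,x_2)=\phi(t)\,e(g(t))\,\mathbf 1_{(n,z)=1}\;e\Bigl(\frac{ar(h_1\ell_1-h_2\ell_2)\,\overline{\ell_1bn}}z\Bigr).
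\end{equation}
Here $\phi$ collects the two conditions $(n,q_i,\ell_1b)=1$ and the two fractions with denominator $\ell_1b$. So $|\phi|\leq1$, and $\phi$ has period $\ell_1b$. The remaining phase is
$$
g(t)=\frac{ah_1\mu_1}{\ell_1x_1q_1}-\frac{ah_2\mu_2}{\ell_1x_1q_2}.
$$
We have $|\mu_i|\leq4LY/N\leq4\ell_1x_1/N$ and $|ah_i|\leq XQ/M=NQ$. Each of the two terms of $g$ is therefore bounded by $4$, and each is monotone on $I$. Hence $g$ has total variation $O(1)$ on $I$.

By \eqref{deff} we have $fn\equiv-\ell_2Pt\bmod z$. So $(n,z)=1$ is equivalent to $(t,z)=1$, and the last factor in \eqref{shape} equals $e(-ar\lambda\,\overline{bPt}/z)$. Here $\lambda$ is read modulo $z$, which is legitimate because its denominator is coprime to $z$. The same holds for $\omega'$. Consequently
$$
\sum_{x_2}F_\omega(x_1,x_2)\overline{F_{\omega'}(x_1,x_2)}=\sum_{t\in I,\ (t,z)=1}\Psi(t)\,\Phi(t)\,e\Bigl(\frac{\kappa\overline t}z\Bigr),
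$$
where $\Psi$ has modulus $1$ and total variation $O(1)$, where $\Phi$ is bounded by $1$ and has period $\ell_1\ell_1'b$, and where
$$
\kappa\equiv ar(\lambda'-\lambda)\,\overline{bP}\pmod z .
$$
By the choice of $Z$ we have $(\kappa,z)=1$. Partial summation and Lemma \ref{weil} bound the sum over $t$ by
$$
\ll (L^2b)^{1/2}\,b\,z^{1/2+\eta}\ll b\,LN^{1/2}X^\eta .
$$

It remains to sum over $x_1\leq4N$. Each value of $b$ occurs for at most $4N/b$ values of $x_1$, so it contributes $O(LN^{3/2}X^\eta)$. By Rankin's trick, the number of values of $b$ is at most
$$
\sum_{b\mid Z^\infty}\Bigl(\frac{4N}b\Bigr)^\eta=(4N)^\eta\prod_{p\mid Z}(1-p^{-\eta})^{-1}\ll(NZ)^\eta .
$$
This proves \eqref{distinct}.

\subsection{Conclusion}
We insert \eqref{equal} and \eqref{distinct} into \eqref{CS3}, and use $|\Omega|\ll H^2L^3Q/N$. With \eqref{TT} this gives
$$
T^2\ll X^\eta\bigl(H^2L^2N^2Q^2+H^4L^7N^{1/2}Q^3\bigr).
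$$
Now we use \eqref{ampl}, the inequality $H\leq Q/M$ and the value of $L$ in \eqref{defL}:
$$
\Bigl(\frac S{NQ}\Bigr)^4\ll X^\eta\Bigl(\frac{H^2N^2}{L^2Q^2}+\frac{H^4L^3N^{1/2}}Q\Bigr)\leq X^\eta\Bigl(X^{-\varepsilon/5}+X^{3\varepsilon/10}\,\frac{N^{7/2}Q^3}{M^7}\Bigr).
$$
By \eqref{range2} the last fraction is at most $X^{-\varepsilon/2}$, so the right-hand side is $O(X^{\eta-\varepsilon/5})$. This proves Proposition \ref{prop}, and with it Theorem \ref{main}. \qed

\section{Proof of Corollary \ref{cor}}\label{proofcor}

We have $\frac12+\frac1{54}=\frac{14}{27}$. If $N\leq X^{14/27}$ and $Q\leq NX^{-\varepsilon}$, then
$$
N^{21}Q^6\leq N^{27}X^{-6\varepsilon}\leq X^{14-\varepsilon},
$$
and Theorem \ref{main} applies. In the range \eqref{FRrange}, comparing the two bounds for $Q$ gives $N^{33}\leq X^{17}$. Since $\frac{17}{33}<\frac{14}{27}$, that range is covered. \qed

\medskip

The range quoted from \cite{Wr} also forces $N^{33}\leq X^{17}$. The range quoted from \cite{DRZ} lies in \eqref{range} because $N^{21}Q^6\leq N^{35}Q^{-8}$ when $Q\leq N$.

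\begin{thebibliography}{99}

\bibitem{BC} S. Bettin and V. Chandee, \emph{Trilinear forms with Kloosterman fractions}, Adv. Math. \textbf{328} (2018), 1234--1262.

\bibitem{BFI} E. Bombieri, J. B. Friedlander and H. Iwaniec, \emph{Primes in arithmetic progressions to large moduli}, Acta Math. \textbf{156} (1986), 203--251.

\bibitem{DRZ} A. Dong, N. Robles and D. Zeindler, \emph{Bilinear forms with Kloosterman fractions and applications}, arXiv:2601.00292, revised version (2026).

\bibitem{DFI} W. Duke, J. Friedlander and H. Iwaniec, \emph{Bilinear forms with Kloosterman fractions}, Invent. Math. \textbf{128} (1997), 23--43.

\bibitem{Fo} \'E. Fouvry, \emph{R\'epartition des suites dans les progressions arithm\'etiques}, Acta Arith. \textbf{41} (1982), 359--382.

\bibitem{FR} \'E. Fouvry and M. Radziwi\l\l, \emph{Another application of Linnik's dispersion method}, arXiv:1812.00562 (2018).

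\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ. \textbf{53}, Providence, RI, 2004.

\bibitem{Li} Yu. V. Linnik, \emph{The dispersion method in binary additive problems}, Amer. Math. Soc., Providence, RI, 1963.

\bibitem{Ma} J. Maynard, \emph{Primes in arithmetic progressions to large moduli I: Fixed residue classes}, arXiv:2006.06572 (2020).

\bibitem{Pa} A. Pascadi, \emph{Sums of Kloosterman fractions and applications}, arXiv:2611.34917 (2026).

\bibitem{Wr} T. Wright, \emph{Trilinear Kloosterman fractions II: subdyadic intervals and nearly balanced convolutions}, arXiv:2608.27732 (2026).

\end{thebibliography}

\end{document}
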